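\documentclass[3p]{elsarticle}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\wh{\widehat}
\def\vphi{\varphi}
\def\ga{\gamma}
\def\De{\Delta}
\def\X{\mathcal{X}}
\def\B{\mathcal{B}}
\def\Bo{\mathcal{B}_0}
\def\LL{\mathcal{L}}
\def\U{\mathcal{U}}
\def\rc{\mathrm{r}_{\mathrm{c}}}
\def\rt{\mathrm{r}_{\mathrm{t}}}
\def\w{\mathrm{w}}

\begin{document}

\begin{frontmatter}

\title{A direct proof of the stability radii theorem for Volterra difference systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braverman and Karabash computed the time-invariant structured stability radius of a convolution difference
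system with infinite delay in a Banach space. They also estimated the time-varying radius from both sides
and showed that the two radii agree in Hilbert spaces. Their proof passes through two reductions, two theorems of
Bohl--Perron type, and the theory of stability radii for first order systems.
We give a short self-contained proof that treats fading and non-fading phase spaces together.
Both lower bounds come from the geometric mean of two elementary estimates on the terms of one Neumann series.
The upper bound comes from an explicit growing solution.
The proof shows that, for the equality of the radii, only the input and output spaces have to be Hilbert.
\end{abstract}

\end{frontmatter}

\section{Introduction}

The purpose of this note is to give a direct proof of the main theorem of Braverman and Karabash \cite{BK}
on the convolution system
\begin{equation} \label{e K}
x(n+1) = K x_n = \sum_{j=0}^{+\infty} K(j)\, x(n-j), \quad n \ge 0,
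\end{equation}
and its structured perturbations
\begin{equation} \label{e per}
x(n+1) = K x_n + D\, \De(n)\, E x_n , \quad n \ge 0 .
\end{equation}
The values $x(n)$ lie in a complex Banach space $\X$, and the prehistories $x_n = \{x(n+m)\}_{m \le 0}$ lie in a
\emph{phase space} $\B$. The operators $D$ and $E$ are fixed, while the \emph{disturbances} $\De(n)$ are unknown.

Suppose that (\ref{e K}) is uniformly exponentially stable (UES). The \emph{stability radii} $\rc$ and $\rt$ measure
how large a constant, respectively time-varying, disturbance must be to destroy this property.
According to \cite[Theorems 4.3 and 4.6]{BK},
\[
\Bigl( \max_{|\zeta|=1} \| \wh E(\zeta) [I - \zeta \wh K(\zeta)]^{-1} D \| \Bigr)^{-1}
= \rc \ge \rt \ge \| L_K \|_{\ell^q \to \ell^q}^{-1} , \qquad 1 \le q \le \infty ,
\]
with equalities for $q=2$ in Hilbert spaces. Here hats denote Z-transforms and $L_K$ is the input-output operator.
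The precise statement is Theorem \ref{t main} below.

Structured stability radii go back to Hinrichsen and Pritchard \cite{HP86}. For first order systems in infinite
dimensions they were studied in \cite{WH94,S10} (discrete time) and \cite{CLMR00} (continuous time), and for
positive Volterra systems in \cite{MN08,NNShM09}.
The only proof of the above theorem known to us is the original one. For fading phase spaces it reduces (\ref{e per})
to a first order system by \cite[Proposition 3.12]{BK10}. It then uses the first order Bohl--Perron theorem
(see \cite{SS04}) and the formulae of Wirth and Hinrichsen \cite[Corollary 4.5 and Proposition 5.3]{WH94}.
The Hilbert case requires a change of the phase space. The non-fading case requires a second reduction
\cite[Theorem 3.3]{BK}, which rests on the Bohl--Perron theorem for infinite delay \cite{BK10}.

\emph{None of these results is used here. The proof consists of three observations.}

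\begin{itemize}
\item The output $E x_n$ of (\ref{e per}) is the sum of a Neumann series. For small disturbances, its $k$-th term at time $n$ is
$O(\theta^k)$ with $\theta<1$. For any bounded disturbances, it is $O(M^k \rho^{-n})$ with $\rho>1$ and a possibly large $M$.
A weighted geometric mean of these bounds is summable in $k$ and decays exponentially in $n$.
This gives the lower bounds for both $\rc$ and $\rt$.

\item For $0<|\zeta|<1$, a disturbance of rank one produces a solution $x(n) = \zeta^{-n}\psi$. It grows in the future
and decays in the past, so it is admissible in all the phase spaces at once. This gives the upper bound.

\item In the Hilbert case, Parseval's identity closes the chain of inequalities. It is applied to inputs and outputs only,
so $\X$ may be any Banach space.
\end{itemize}

Apart from Parseval's identity, we need only the Hahn--Banach theorem and elementary properties of power series
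with operator coefficients.

The ingredients have the following origins. Two competing bounds on the terms of a Neumann series were used by
Jaffard \cite{J90} to prove off-diagonal decay of inverse matrices. Exponential weights are a classical companion of the
small gain theorem, see \cite{DV75} and, for recent work, \cite{SZK25}. In the classical argument the weighted loop gain is kept below $1$,
whereas here it only has to be finite. Rank one destabilization and the use of Parseval's identity are standard in this subject, see \cite{HP86}.
The operator $A$ of Section \ref{s conv} is the one used in \cite{BK10,BK}. Lemma \ref{l X} shortens the argument of
\cite[Lemma 3.8 and Proposition 3.9]{BK}, which has a finite-dimensional predecessor in \cite{EM96}.

Section \ref{s not} fixes the notation, and Section \ref{s conv} contains two lemmas on the unperturbed system.
The theorem is stated in Section \ref{s radii} and proved in Section \ref{s proof}.
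Section \ref{s nec}, which is not needed for the proof, shows that the assumption on $E$ cannot be dropped.

\section{Notation and basic definitions} \label{s not}

All Banach spaces are complex. Norms of vectors are written $|\cdot|$, norms of operators $\|\cdot\|$, and
$\LL(\U,\U')$ is the space of bounded operators from $\U$ to $\U'$. We put $1/0 = \inf \emptyset = \infty$.

The \emph{Z-transform} of a sequence $u(n)$, $n \ge 0$, of vectors or operators is
$\wh u(\zeta) = \sum_{n \ge 0} \zeta^n u(n)$. The sequence \emph{decays exponentially} if its norms are $O(e^{-\nu n})$
for some $\nu>0$, that is, if the radius of convergence of $\wh u$ exceeds $1$. The Z-transform turns convolutions into products.
In particular, convolution preserves exponential decay.

\subsection{Phase spaces and auxiliary operators}

For $1 \le p \le \infty$, let $\B^{p,\ga}$ be the Banach space of tuples $\vphi = \{\vphi^{[m]}\}_{m \le 0}$ in $\X$
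for which the $\ell^p$-norm of $\{ e^{\ga m} |\vphi^{[m]}| \}_{m \le 0}$ is finite.
The closed subspace $\Bo^{\infty,\ga}$ of $\B^{\infty,\ga}$ is defined by
$e^{\ga m} |\vphi^{[m]}| \to 0$ as $m \to -\infty$. Throughout the note, $\B$ is
\[
\text{either a \emph{fading} space } \B^{p,\ga} \text{ or } \Bo^{\infty,\ga} \text{ with } \ga>0,
\quad \text{or the \emph{non-fading} space } \Bo^{\infty,0} \ (\text{the case } \ga=0).
\]
Define $P: \B \to \X$, $J : \X \to \B$, and the shift $S: \B \to \B$ by
\[
P \vphi = \vphi^{[0]}, \qquad J \psi = \{ \dots, 0, 0, \psi \}, \qquad
S \vphi = \{ \dots, \vphi^{[-1]}, \vphi^{[0]}, 0 \} .
\]
Then $\|P\|, \|J\| \le 1$ and $\|S\| \le e^{-\ga}$. The prehistories of any function $x : \ZZ \to \X$ with $x_0 \in \B$ satisfy
\begin{equation} \label{e shift}
x_{n+1} = S x_n + J x(n+1) .
\end{equation}

The \emph{coefficients} of an operator $G \in \LL(\B,\U)$ are $G(j) := G S^j J$, $j \ge 0$. Since
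$\|G(j)\| \le e^{-\ga j} \|G\|$, they decay exponentially when $\ga>0$. We have
\begin{equation} \label{e sum}
G \vphi = \sum_{j \ge 0} G(j) \vphi^{[-j]}
\end{equation}
whenever the expansion $\vphi = \sum_{j \ge 0} S^j J \vphi^{[-j]}$ converges in $\B$. This is so for all $\vphi$ unless
$\B = \B^{\infty,\ga}$. In every $\B$, the expansion converges absolutely for the geometric tuples
$g_\zeta \psi := \{ \dots, \zeta^2 \psi, \zeta \psi, \psi \}$ with $|\zeta|<1$. Hence
\begin{equation} \label{e geom}
g_\zeta \psi \in \B \quad \text{and} \quad G g_\zeta \psi = \wh G(\zeta) \psi \qquad \text{for } |\zeta|<1, \ \psi \in \X .
\end{equation}

\subsection{Stability}

\begin{definition} \label{d UES}
A system $x(n+1) = Q(n) x_n$ with $Q(n) \in \LL(\B,\X)$ is \emph{UES} (in $\X$ with respect to $\B$) if, for some
$C_0,\nu>0$, the solution started at any time $\tau \ge 0$ from any $x_\tau \in \B$ obeys
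$|x(n)| \le C_0 e^{-\nu(n-\tau)} |x_\tau|$ for all $n \ge \tau$.
\end{definition}

System (\ref{e K}) is always understood as $x(n+1) = K x_n$ with $K \in \LL(\B,\X)$. When $\B = \B^{\infty,\ga}$,
we do not require $K$ to be given by the series in (\ref{e K}).

\section{UES systems of convolution type} \label{s conv}

Put $A := S + JK$. By (\ref{e shift}), the solution of $x(n+1) = K x_n + f(n)$, $x_0 = \vphi$, satisfies
$x_{n+1} = A x_n + J f(n)$. Therefore
\begin{equation} \label{e voc}
x_n = A^n \vphi + \sum_{j=0}^{n-1} A^{n-1-j} J f(j), \qquad x(n) = P x_n .
\end{equation}
In particular, (\ref{e K}) is UES exactly when $P A^n$ decays exponentially. Let $X(n) := P A^n J$ be the
\emph{resolvent} of (\ref{e K}); note that $X(0)=I$. Iteration of (\ref{e shift}) with $f=0$ gives
\begin{equation} \label{e An}
A^n = S^n + \sum_{k=1}^n S^{n-k} J P A^k ,
\end{equation}
and so, for every $G \in \LL(\B,\U)$,
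\begin{equation} \label{e GAJ}
G A^n J = \sum_{k=0}^n G(n-k) X(k) .
\end{equation}

\begin{lemma} \label{l X}
If (\ref{e K}) is UES, then $K(\cdot)$ decays exponentially and $\wh X(\zeta) = [I - \zeta \wh K(\zeta)]^{-1}$
in a disc $|\zeta|<r$ with $r>1$.
\end{lemma}

\begin{proof}
Since $PA=K$, we have $X(n+1) = K A^n J$. So (\ref{e GAJ}) gives $(I - \zeta \wh K) \wh X = I$ as formal power series.
A formal series with constant term $I$ is invertible, hence also $\wh X (I - \zeta \wh K) = I$.
The radius of convergence of $\wh X$ exceeds $1$, and it remains to prove the same for $\wh K$.
This is automatic if $\ga>0$.

Let $\ga=0$. For $|\zeta|<1$ we have $|g_\zeta \psi| = |\psi|$, so (\ref{e geom}) yields
$\| \wh X(\zeta)^{-1} \| = \| I - \zeta \wh K(\zeta) \| \le 1 + \|K\|$. By uniform continuity, there is $r>1$ such that
$\| \wh X(r\zeta) - \wh X(\zeta) \| < (1+\|K\|)^{-1}$ for all $|\zeta|<1$. Then $\wh X(r\zeta)$ is invertible by the Neumann series.
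Thus $\wh X^{-1}$ is analytic in the disc of radius $r$, and its Taylor series $I - \zeta \wh K$ converges there.
\end{proof}

\begin{lemma} \label{l E}
Let (\ref{e K}) be UES, and let the coefficients of $E \in \LL(\B,\U)$ decay exponentially. Then $E A^n$ decays exponentially.
\end{lemma}

\begin{proof}
By (\ref{e An}), $\|E A^n\| \le \|E S^n\| + \sum_{k=1}^n \|E S^{n-k}\| \, \|P A^k\|$. So it suffices to check that $E S^n$ decays
exponentially. If $\ga>0$, then $\|E S^n\| \le e^{-\ga n} \|E\|$. If $\ga=0$, then (\ref{e sum}) with $G = E S^n$ gives
$\|E S^n\| \le \sum_{j \ge n} \|E(j)\|$.
\end{proof}

\begin{remark}
In $\Bo^{\infty,0}$ the initial data are never forgotten, so $|A^n \vphi| \ge |\vphi|$. This is why the first order theory
does not apply to $A$ in that space. We shall use only the decay of $P A^n$ and $E A^n$, and the proof of the theorem will make no
further distinction between the phase spaces.
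\end{remark}

\section{Stability radii} \label{s radii}

\subsection{Definitions}

Fix Banach spaces $\U_1$ (outputs) and $\U_2$ (inputs) and operators $E \in \LL(\B,\U_1)$, $D \in \LL(\U_2,\X)$.
The disturbances $\De(n)$ in (\ref{e per}) belong to $\LL(\U_1,\U_2)$.

\begin{definition}
The radius $\rt$ is the infimum of $\sup_{n \ge 0} \|\De(n)\|$ over all bounded sequences $\De(\cdot)$ for which (\ref{e per}) is not UES.
The radius $\rc$ is the same infimum taken over constant sequences.
\end{definition}

\begin{definition}
The \emph{input-output operator} $L_K$ sends a sequence $v(\cdot)$ in $\U_2$ to the sequence $E x_n$, $n \ge 0$, where
$x(n+1) = K x_n + D v(n)$ and $x_0=0$. Its norm as an operator from $\ell^q(\U_2)$ to $\ell^q(\U_1)$ is denoted by $\|L_K\|_q$.
\end{definition}

By (\ref{e voc}), $L_K$ is a convolution:
\begin{equation} \label{e H}
(L_K v)(n) = \sum_{j=0}^{n-1} H(n-j) v(j), \qquad H(0) := 0, \quad H(n) := E A^{n-1} J D \ \ (n \ge 1) .
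\end{equation}

\subsection{Main result}

\begin{theorem}[cf. {\cite[Theorems 4.3 and 4.6]{BK}}] \label{t main}
Let $\B$ be $\B^{p,\ga}$ or $\Bo^{\infty,\ga}$ with $\ga>0$ and $1 \le p \le \infty$, or let $\B = \Bo^{\infty,0}$.
In the last case, assume that $E(\cdot)$ decays exponentially. Let (\ref{e K}) be UES and $1 \le q \le \infty$. Then the number
\[
\mu := \max_{|\zeta|=1} \| \wh E(\zeta) [I - \zeta \wh K(\zeta)]^{-1} D \|
\]
is well defined, $\|L_K\|_q < \infty$, and
\begin{equation} \label{e main}
\mu^{-1} = \rc \ge \rt \ge \|L_K\|_q^{-1} .
\end{equation}
If $\U_1$ and $\U_2$ are Hilbert spaces, then $\mu^{-1} = \rc = \rt = \|L_K\|_2^{-1}$.
\end{theorem}

\begin{remark}
In \cite{BK}, the last assertion is proved when $\X$ is also a Hilbert space. Without this restriction it applies, for instance,
to every system with scalar input and output, $\U_1 = \U_2 = \CC$.
\end{remark}

\section{Proof of Theorem \ref{t main}: two estimates for one series} \label{s proof}

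By the stability of (\ref{e K}) and Lemma \ref{l E}, we can fix $\rho>1$ such that
\begin{equation} \label{e C}
C := \sum_{n \ge 0} \rho^n \bigl( \|P A^n\| + \|E A^n\| \bigr) < \infty .
\qquad \text{Then} \quad \sum_{n \ge 0} \rho^n \|H(n)\| \le \rho\, C \|D\| .
\end{equation}
In particular, $\|L_K\|_q \le \sum_n \|H(n)\| < \infty$. Formula (\ref{e GAJ}) with $G=E$ and Lemma \ref{l X} show that
\begin{equation} \label{e transfer}
\wh H(\zeta) = \zeta \wh E(\zeta) \wh X(\zeta) D = \zeta \wh E(\zeta) [I - \zeta \wh K(\zeta)]^{-1} D
\end{equation}
in a disc of radius greater than $1$. So $\mu$ is well defined and equals $\max_{|\zeta|=1} \|\wh H(\zeta)\|$.

\subsection{The estimates from below}

Let $\|\De(n)\| \le d$ for all $n$. To prove that $\rt \ge \|L_K\|_q^{-1}$ and $\rc \ge \mu^{-1}$, we show that (\ref{e per})
is UES in each of the following cases:
\[
\text{(t)} \quad \theta := d\, \|L_K\|_q < 1; \qquad\qquad
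\text{(c)} \quad \De(n) \equiv \De \ \text{ and } \ \theta := d \mu < 1 .
\]
The constants below depend on the disturbance only through $d$ and $\theta$. Replacing $\De(\cdot)$ by $\De(\tau + \cdot)$,
we may therefore take the initial time $\tau=0$.

Let $x$ solve (\ref{e per}) with $x_0 = \vphi$, $|\vphi| \le 1$. Put $y(n) := E x_n$ and $z(n) := E A^n \vphi$.
Formula (\ref{e voc}) with $f(j) = D \De(j) y(j)$ gives
\[
y = z + T y, \qquad \text{where} \quad (T u)(n) := \sum_{j=0}^{n-1} H(n-j) \De(j) u(j) .
\]
Since $(T^k u)(n) = 0$ for $k>n$ and every sequence $u$, iteration yields
\begin{equation} \label{e series}
y(n) = \sum_{k=0}^n (T^k z)(n) .
\end{equation}

\emph{Step 1: decay in $k$.} We claim that
\begin{equation} \label{e 1}
|(T^k z)(n)| \le C \theta^k .
\end{equation}
By (\ref{e C}), $|z|_{\ell^q} \le |z|_{\ell^1} \le C$. In case (t), the norm of $T$ in $\ell^q(\U_1)$ is at most $\theta$,
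so $|(T^k z)(n)| \le |T^k z|_{\ell^q} \le C\theta^k$. In case (c), $T$ is the convolution with the summable sequence $H(\cdot)\De$.
Hence $(T^k z)(n)$ is the $n$-th Fourier coefficient of the function $(\wh H(\zeta) \De)^k \, \wh z(\zeta)$ on the unit circle.
The norm of this function is at most $\theta^k C$ at every point, and (\ref{e 1}) follows again.

\emph{Step 2: decay in $n$.} Consider the weighted norm $|u|_\w := \sum_{n \ge 0} \rho^n |u(n)|$. By (\ref{e C}), $|z|_\w \le C$ and
\[
|T u|_\w \le d \sum_{j \ge 0} \sum_{n>j} \rho^{n-j} \|H(n-j)\| \, \rho^j |u(j)| \le M |u|_\w , \qquad M := d \rho\, C \|D\| .
\]
Therefore
\begin{equation} \label{e 2}
|(T^k z)(n)| \le C M^k \rho^{-n} .
\end{equation}

\emph{Step 3: the geometric mean.} Since $\theta<1$, we can choose $s \in (0,1)$ so small that $\kappa := \theta^{1-s} M^s < 1$.
Raise (\ref{e 1}) to the power $1-s$, raise (\ref{e 2}) to the power $s$, and multiply. Together with (\ref{e series}), this gives
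\[
|(T^k z)(n)| \le C \kappa^k \rho^{-sn}, \qquad |y(n)| \le \frac{C}{1-\kappa} \, \rho^{-sn} .
\]
Finally, we return to the state by (\ref{e voc}) and (\ref{e C}):
\[
\rho^{sn} |x(n)| \le \rho^n \|P A^n\| + d \|D\| \sum_{j=0}^{n-1} \rho^{n-j} \|P A^{n-1-j}\| \, \rho^{sj} |y(j)|
\le C + \frac{M C}{1-\kappa} .
\]
Thus (\ref{e per}) is UES, with the exponent $\nu = s \ln \rho$.

\subsection{The estimate from above}

Let $0<|\zeta|<1$, and let $u \in \U_2$ be such that $w := \wh H(\zeta) u \neq 0$. By the Hahn--Banach theorem, there is an
operator $\De \in \LL(\U_1,\U_2)$ of rank one with $\De w = u$ and $\|\De\| = |u|/|w|$.
Put $\psi := \zeta \wh X(\zeta) D u$. By (\ref{e transfer}) and Lemma \ref{l X},
\[
\wh E(\zeta) \psi = w, \qquad \wh K(\zeta) \psi + D u = \zeta^{-1} \psi .
\]
In particular, $\psi \neq 0$. The function $x(n) := \zeta^{-n} \psi$, $n \in \ZZ$, has prehistories
$x_n = \zeta^{-n} g_\zeta \psi \in \B$. By (\ref{e geom}),
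\[
K x_n + D \De E x_n = \zeta^{-n} \bigl( \wh K(\zeta) \psi + D \De w \bigr) = \zeta^{-n-1} \psi = x(n+1) .
\]
So (\ref{e per}) with $\De(n) \equiv \De$ has an unbounded solution, and $\rc \le |u| / |\wh H(\zeta) u|$.
Taking the infimum over $u$, we get $\rc \le \|\wh H(\zeta)\|^{-1}$, which is also true if $\wh H(\zeta)=0$.
Now let $\zeta$ tend to a point of the unit circle at which $\|\wh H\| = \mu$. This gives $\rc \le \mu^{-1}$.
Since $\rc \ge \rt$ by definition, (\ref{e main}) is proved.

\subsection{The Hilbert case}

Let $\U_1$ and $\U_2$ be Hilbert spaces. For a finitely supported input $v$, Parseval's identity gives
\[
|L_K v|_{\ell^2}^2 = \frac{1}{2\pi} \int_0^{2\pi} |\wh H(e^{it}) \wh v(e^{it})|^2 \, dt
\le \frac{\mu^2}{2\pi} \int_0^{2\pi} |\wh v(e^{it})|^2 \, dt = \mu^2 |v|_{\ell^2}^2 .
\]
Such inputs are dense in $\ell^2(\U_2)$, so $\|L_K\|_2^{-1} \ge \mu^{-1}$. Hence, for $q=2$, all terms in (\ref{e main}) are equal.
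Theorem \ref{t main} is proved. \qed

\section{The assumption on $E$ in the non-fading phase space} \label{s nec}

Lemma \ref{l X} and Baire's theorem also give the companion result of \cite{BK}: if $D \neq 0$ and $E(\cdot)$ does not decay
exponentially, then both radii vanish.

\begin{proposition}[{\cite[Proposition 4.5]{BK}}]
Suppose that $\B = \Bo^{\infty,0}$, system (\ref{e K}) is UES, $D \neq 0$, and $\rc>0$. Then $E(\cdot)$ decays exponentially.
\end{proposition}

\begin{proof}
Fix $u \in \U_2$ with $Du \neq 0$. Given a functional $\lambda \in \U_1^*$, put $\De := \varepsilon \lambda(\cdot) u$, where $\varepsilon>0$
is so small that $\|\De\|<\rc$. Lemma \ref{l X} applies to both $K$ and $K + D \De E$. The $j$-th coefficient of their difference
has norm $\varepsilon |Du| \, \|\lambda E(j)\|$, so $\lambda E(\cdot)$ decays exponentially. Thus the sets
\[
F_k := \{ \lambda \in \U_1^* : \|\lambda E(j)\| \le k e^{-j/k} \text{ for all } j \ge 0 \}, \qquad k = 1,2,\dots,
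\]
cover $\U_1^*$. They are closed, convex, and symmetric. By Baire's theorem, some $F_k$ contains a ball $\|\lambda\| \le \delta$ with $\delta>0$.
Then $\|E(j)\| = \sup_{\|\lambda\| \le 1} \|\lambda E(j)\| \le \delta^{-1} k e^{-j/k}$.
\end{proof}

\end{document}
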